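# Constant Terms and Repeated Labels: Simple Streaming Verification of Triangle Counts and Matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakrabarti, Ghosh and Thaler proved tradeoffs between proof length and verifier space for counting triangles and for computing the size of a maximum matching in a graph stream. We give short, self-contained proofs of these tradeoffs. The triangle count is the constant term of a one-variable Laurent polynomial maintained by three assignments, and this gives both triangle tradeoffs at once. For matching, the prover repeats a Tutte–Berge certificate until the verifier has seen every pair of vertices, so only individual entries of the adjacency matrix need checking. The same methods improve two of their bounds.

## 1. Introduction

### The model

Let $V=\{0,\dots,n-1\}$, with $n\ge2$. The input is a stream of updates $(u,v,\Delta)$, where $u\ne v$ and $\Delta$ is an integer of $O(\log n)$ bits. An update adds $\Delta$ to the edge multiplicity $A(u,v)=A(v,u)$, which is initially zero. As usual, the final multiplicities lie in $\{0,\dots,W\}$ for a known $W=n^{O(1)}$. For the final multigraph $G$, let $\nu$ be the size of a maximum matching, and let
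$$T=\sum_{u<v<z}A(u,v)A(u,z)A(v,z)$$
be the number of triangles.

In a *scheme* [CCMT14], Verifier reads the input once. He then reads a proof once, written by a Prover who knows the input but not his coins. He outputs a value or rejects. For every input, we require that:

- some proof makes him output the correct value with probability 1;
- no proof makes him output a wrong value with probability more than $1/3$.

An *$[H,S]$-scheme* has proofs of $\tilde O(H)$ bits and uses $\tilde O(S)$ bits of space. Malformed proofs are always rejected.

### The theorem

The headline results of Chakrabarti, Ghosh and Thaler are the following three tradeoffs.

**Main Theorem** ([CGT20, Theorems 2.1, 2.2 and 4.1]). *Let $1\le t\le n$ and $s=\lceil n/t\rceil$. There exist*

- *(a) an $[nt^2,\,s]$-scheme for $T$;*
- *(b) a $[t,\,ns]$-scheme for $T$;*
- *(c) an $[nt,\,s]$-scheme for $\nu$.*

*The tradeoffs (b) and (c) are optimal up to logarithmic factors.*

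### Previous work

For triangles, Chakrabarti, Cormode, McGregor and Thaler [CCMT14] gave an $[n^2,1]$-scheme and $[H,S]$-schemes with $HS=n^3$. The lower-bound method is also theirs. For matching in an $m$-edge graph, Cormode, Mitzenmacher and Thaler [CMT13] gave an $[m,1]$-scheme. For both problems, Thaler [Tha16] gave $[n,n]$-schemes, and Chakrabarti and Ghosh [CG19] gave $[t^3,s^2]$-schemes.

Later work treats $k$-connectivity [GS24] and maximum flow, for which Trabelsi [Tra26] obtains the tradeoff in (c). The proofs in [CGT20] are the simplest earlier proofs of the Main Theorem that I know.

### What is new

**Triangles.** In [CGT20], parts (a) and (b) use two different protocols. Each reshapes the adjacency matrix into a three-dimensional array, takes its low-degree extension, and applies a sum-check. Part (a) also inserts Lagrange impulse factors and tests a trivariate polynomial.

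Section 2 proves both parts with one algorithm. It uses no interpolation, no sum-check and no multivariate polynomial. Correctness comes from reducing an exponent modulo an integer twice.

**Matching.** In [CGT20], part (c) needs a special scheme for counting edges in induced subgraphs, built from a four-variable extension and a bivariate sum-check. That scheme is run twice and combined with fingerprints. The remaining checks are taken from [CG19].

Section 3 shows that the special scheme is unnecessary. After repeating the certificate, one generic lookup test verifies both the upper and the lower bound on $\nu$. We prove that test in full.

**Better bounds.** Section 5, which the Main Theorem does not need, improves (a) to $[nt^{1.81},s]$. Table 1 of [CGT20] leaves open whether (a) can be improved. Section 5 also improves their $[Dnt,s]$-scheme for unweighted single-source distances, where $D$ is the largest distance, to $[nt,s]$.

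### What is borrowed

Counting the triangles created by each update is Thaler's idea [Tha16], and grouping vertices into blocks comes from [CG19, CGT20]. Packing several indices into one exponent is Kronecker substitution. Similar exponents appear in coded matrix multiplication [YMA20].

The lookup test is a variant of the subset test of [CCMT14], which is closely related to the protocol of [AW09]. Checking repeated data by fingerprints is standard [CCMT14, CMT13]. Tutte–Berge certificates were used in [CMT13, Tha16], and vertex labels are checked against a sketch in [Tha16, Tra26].

Our proof of the Main Theorem quotes two classical results, on which the original also rests. They are the Tutte–Berge formula and, for optimality, the one-way lower bound for INDEX.

### Conventions

Fix a prime $p$ with $100n^4W^3<p<200n^4W^3$. A *word* is an element of $\mathbb F_p$ and takes $O(\log n)$ bits. Verifier's only random choice is a uniform $r\in\{(p+1)/2,\dots,p-1\}$. This range avoids the poles of every function we evaluate. It has at least $50n^4$ elements, so counting roots gives the following.

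**Root bound.** *A nonzero polynomial over $\mathbb F_p$ of degree at most $50n^3$, chosen independently of $r$, vanishes at $r$ with probability at most $1/n$.*

## 2. Triangles: parts (a) and (b)

Inserting an edge $uv$ creates $\sum_z A(u,z)A(v,z)$ triangles. This number is the constant term of
$$\Big(\sum_z A(u,z)X^{z}\Big)\Big(\sum_z A(v,z)X^{-z}\Big).$$
To save space, we let $a$ rows of $A$ share one polynomial. To lower the degree, we cut the rows into pieces of length $b$.

Fix positive integers $a$ and $b$. Keep a Laurent polynomial $P$ and two $\lceil n/a\rceil\times\lceil n/b\rceil$ arrays $L,R$ of Laurent polynomials, all initially zero.

> **On update $(u,v,\Delta)$,** first do
> $$P \mathrel{+}= \Delta\,X^{-u-av}\sum_k L[\lfloor u/a\rfloor,k]\cdot R[\lfloor v/a\rfloor,k].$$
> Then, for both $(y,z)=(u,v)$ and $(y,z)=(v,u)$, do
> $$L[\lfloor y/a\rfloor,\lfloor z/b\rfloor]\mathrel{+}=\Delta\,X^{y+a^2z},\qquad R[\lfloor y/a\rfloor,\lfloor z/b\rfloor]\mathrel{+}=\Delta\,X^{ay-a^2z}.$$

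**Lemma 1.** *At the end of the stream, the constant term of $P$ is $T$, and every exponent in $P$ has absolute value less than $a^2b$.*

*Proof.* Let $A$ be the matrix just before an update $(u,v,\Delta)$. The update adds to $P$ the terms
$$\Delta\,A(u',z)\,A(v',z')\,X^{e},\qquad e=(u'-u)+a(v'-v)+a^2(z-z'),\tag{1}$$
over all $u',v',z,z'\in V$ with
$$\lfloor u'/a\rfloor=\lfloor u/a\rfloor,\qquad \lfloor v'/a\rfloor=\lfloor v/a\rfloor,\qquad \lfloor z/b\rfloor=\lfloor z'/b\rfloor.$$
Thus $|u'-u|<a$, $|v'-v|<a$ and $|z-z'|<b$, which gives
$$|e|\le(a-1)+a(a-1)+a^2(b-1)=a^2b-1.$$

Suppose $e=0$. Reducing modulo $a$ gives $u'=u$. Dividing by $a$ and reducing again gives $v'=v$, and then $z'=z$. So the constant term of $P$ changes by $\Delta\sum_zA(u,z)A(v,z)$. Since $A$ has zero diagonal, this is exactly the change in $T$. ∎

**The scheme.** Let $a,b\le n$. Verifier runs the algorithm in $\mathbb F_p$ with $X=r$. He obtains $P(r)$ using $2\lceil n/a\rceil\lceil n/b\rceil+O(1)$ words.

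Prover sends the $2a^2b-1$ coefficients of a Laurent polynomial $Q=\sum_{|e|<a^2b}q_eX^e$, which she claims is $P$ modulo $p$. Verifier computes $Q(r)$ as they arrive. He outputs $q_0$ if $Q(r)=P(r)$, and otherwise rejects.

If $Q=P$ over $\mathbb F_p$, he outputs $T$, because $0\le T<p$. Otherwise $X^{a^2b}(Q-P)$ is a nonzero polynomial of degree less than $2n^3$, so he accepts with probability at most $1/n$. It remains to choose $a$ and $b$.

| $(a,b)$ | Proof length (words) | Space (words) |
|---|---|---|
| $(t,n)$ | $2nt^2-1$ | $2s+O(1)$ |
| $(1,t)$ | $2t-1$ | $2ns+O(1)$ |

The first row is (a) and the second is (b). ∎

The choices $(1,n)$ and $(t,t)$ recover the triangle bounds of [Tha16] and [CG19].

## 3. Matching: part (c)

### Looking up entries

A *claim* is a statement "$A(u,v)=c$" about the final matrix, with $c\in\{0,\dots,W\}$.

**Lemma 2.** *Suppose the input is followed by at most $2n^2$ claims, chosen independently of $r$. Verifier can test them using $O(s)$ words of space and a closing proof of $2nt$ words. If all claims are true, some proof is always accepted. Otherwise, every proof is accepted with probability at most $1/n$.*

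*Proof.* Number the entries by $A_{nu+v}=A(u,v)$. Put $h=nt$ and
$$w_j=\frac1{X-(j\bmod h)},\qquad Z=\prod_{i=0}^{h-1}(X-i),\qquad K_k=\sum_{j:\,\lfloor j/h\rfloor=k}A_jw_j\quad(0\le k<s).$$
The $s$ values $K_k(r)$ are linear in $A$, so Verifier can maintain them during the input. As the claims arrive, he accumulates the value at $r$ of
$$F=\sum_{\text{claims }A_j=c}w_j\,\big(K_{\lfloor j/h\rfloor}-c\,w_j\big)^2 .$$
Prover sends a polynomial $Q$ of degree less than $2h$. Verifier evaluates it as it arrives, and accepts if $Q(r)=Z(r)^2F(r)$.

Expand a summand of $F$ into products of three $w$'s. The $w$'s in one $K_k$ have distinct poles, so the only term with a triple pole is $(A_j-c)^2w_j^3$. Multiplication by $Z^2$ turns every other term into a polynomial. Therefore
$$Z^2F=\sum_{i=0}^{h-1}\frac{e_i\,Z^2}{(X-i)^3}+(\text{a polynomial of degree}<2h),$$
where $e_i$ is the sum of $(A_j-c)^2$ over the claims with $j\equiv i\pmod h$.

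If all claims are true, every $e_i$ is zero, and Prover can send $Q=Z^2F$. If some claim is false, then $0<e_i\le2n^2W^2<p$ for some $i$. Then $Z^2F$ has a pole at $i$, so it differs from $Q$. Verifier accepts only if $r$ is a root of the nonzero polynomial $Z^3F-ZQ$, whose degree is less than $3h\le3n^2$. ∎

### The certificate

Give each vertex $v$ a label with three fields:

- a mate $m(v)\in V$, where $m(v)=v$ means "unmatched";
- a multiplicity $\mu(v)\in\{1,\dots,W\}$;
- a class $g(v)\in V\cup\{*\}$.

A label fits in one word. Let $U=g^{-1}(*)$, let $f$ be the number of fixed points of $m$, and let $q$ be the number of $u\in V$ for which $|g^{-1}(u)|$ is odd. Call the labelling *valid* if the following hold for all $u,v\in V$.

1. $m(u)=v$ if and only if $m(v)=u$.
2. If $m(u)=v\ne u$, then $A(u,v)=\mu(u)$.
3. If $u,v\notin U$ and $g(u)\ne g(v)$, then $A(u,v)=0$.
4. $f=q-|U|$.

**Lemma 3.** *A valid labelling exists, and every valid labelling satisfies $\nu=(n-f)/2$.*

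*Proof.* By conditions 1 and 2, $m$ describes a matching of $G$ that misses exactly $f$ vertices. In any matching, each of the $q$ odd classes has a vertex that is not matched within its class. By condition 3, that vertex is missed or is matched into $U$. So every matching misses at least $q-|U|=f$ vertices.

The Tutte–Berge formula [Ber58] says that, for some $U\subseteq V$, a maximum matching misses exactly $\operatorname{odd}(G-U)-|U|$ vertices. Here $\operatorname{odd}$ counts the components of odd order. To get a valid labelling, take $m$ and $\mu$ from a maximum matching, and let $g$ number the components of $G-U$. ∎

### The scheme

Split $V$ into intervals $B_1,\dots,B_t$ of at most $s$ vertices each. Prover sends the list of labels $\ell_0,\dots,\ell_{n-1}$ a total of $t+1$ times. Verifier checks that all copies have the same fingerprint $\sum_v\ell_vr^v$.

While reading copy $i$, he stores the labels of $B_i$. While reading copy $i+1$, he pairs each stored label with each arriving label. He thus sees every ordered pair $(u,v)$ with both its labels, and he never holds the labels of more than two intervals.

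For each pair he checks condition 1 directly, and passes the claims made by conditions 2 and 3 to Lemma 2. During copy $i+1$ he also counts $|g^{-1}(u)|$ for each $u\in B_i$, which gives him $q$. He counts $f$ and $|U|$ on the first copy, and checks condition 4 at the end. Prover finishes with the proof for Lemma 2. If all checks pass, Verifier outputs $(n-f)/2$.

The proof has $(3t+1)n$ words, and the space is $O(s)$ words. An honest proof is always accepted. For soundness, fix any proof. There are three cases.

- **The copies are not all equal.** Fix two that differ. Their fingerprints agree with probability at most $1/n$.
- **The copies are equal and the labelling is invalid.** Then a direct check fails or some claim is false. The claims do not depend on $r$, so Verifier accepts with probability at most $1/n$.
- **The copies are equal and the labelling is valid.** Then any output is correct, by Lemma 3.

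This proves (c). ∎

## 4. Optimality

We include the standard argument of [CCMT14]. It shows that a scheme for $T$ or $\nu$ with $H\ge1$ proof bits and $S$ bits of space has $HS=\Omega(n^2)$.

Let $k=\lfloor n/4\rfloor$. In INDEX, Alice has $x\in\{0,1\}^{k\times k}$ and Bob has $(i,j)$. For Bob to learn $x_{ij}$ with probability $2/3$ from one message, Alice must send $\Omega(k^2)$ bits [KNR99].

View $x$ as a bipartite graph, with $i$ on the left and $j$ on the right. Bob extends the graph as follows.

- For triangles, he joins a new vertex to $i$ and $j$. Then $T=x_{ij}$.
- For matching, he attaches a new leaf to each of the other $2k-2$ vertices. Those vertices cover every edge except $ij$, so $\nu=2k-2+x_{ij}$.

Alice runs $CH$ independent copies of Verifier on her edges and sends their states, where $C$ is a large constant. Bob feeds in his edges and tries every proof of at most $H$ bits. He returns any value that a majority of the copies output on a common proof.

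By a Chernoff bound, the honest proof gives a correct majority with probability at least $5/6$. Likewise, each fixed proof gives a wrong majority with probability at most $2^{-H-1}/6$. There are fewer than $2^{H+1}$ proofs, so Bob is correct with probability at least $2/3$. Hence $CHS=\Omega(n^2)$. This completes the proof of the Main Theorem. ∎

## 5. Two improvements

### Distances

The scheme of Section 3 can check any labelling conditions on pairs of vertices, and Lemma 2 applies equally to directed graphs. As in [CGT20], an answer too long to store is streamed within the proof and accepted or rejected at the end.

**Theorem 4.** *Unweighted single-source distances have an $[nt,s]$-scheme.*

*Proof.* The label of $v$ holds a value $d(v)\in\{0,\dots,n-1,\infty\}$, a parent $m(v)\in V$, and a multiplicity $\mu(v)\in\{1,\dots,W\}$. Use the scheme of Section 3 to check these conditions:

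- $d(v)=0$ exactly when $v$ is the source.
- If $0<d(v)<\infty$ and $m(v)=u$, then $d(u)=d(v)-1$ and $A(u,v)=\mu(v)$.
- If $d(v)>d(u)+1$, then $A(u,v)=0$.

A breadth-first search gives such a labelling. Conversely, following parents shows that the true distance to $v$ is at most $d(v)$. Applying the last condition along a shortest path shows that it is at least $d(v)$. ∎

### Shorter proofs for triangles

The monomials in Section 2 serve only to select the terms of (1) with $(u',v',z')=(u,v,z)$. Fast matrix multiplication makes this selection more cheaply.

**Theorem 5.** *There is an $[nt^{\log_27-1},\,s]$-scheme for $T$. Here $\log_27-1<1.81$.*

*Proof.* Let $a=2^k$ be the least power of two with $a\ge t$. Strassen's algorithm [Str69], applied recursively to $a\times a$ matrices, gives integer coefficients satisfying
$$\sum_{\rho=0}^{7^k-1}\alpha_\rho(u',z)\,\beta_\rho(v',z')\,\gamma_\rho(u,v)=\begin{cases}1&\text{if }(u',v',z')\equiv(u,v,z)\pmod a,\\0&\text{otherwise,}\end{cases}\tag{2}$$
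where all arguments are read modulo $a$. Each coefficient is a product of $k$ entries of a fixed table, indexed by the base-7 digits of $\rho$ and the bits of the arguments. It can therefore be computed in $O(1)$ words.

For $0\le i<\lceil n/a\rceil$, put $w_{\rho,i}=1/(X-\rho-7^ki)$. These functions have distinct poles, and their number is $h=7^k\lceil n/a\rceil\le8n^3$. Run the algorithm of Section 2 with this $a$ and with $b=n$. Replace the monomials in the updates of $P$, $L$ and $R$ by, respectively,
$$\sum_{\rho,i}\gamma_\rho(u,v)\,w_{\rho,i},\qquad\sum_\rho\alpha_\rho(y,z)\,w_{\rho,\lfloor z/a\rfloor},\qquad\sum_\rho\beta_\rho(y,z)\,w_{\rho,\lfloor z/a\rfloor}.$$

By partial fractions, a product of three $w$'s is a unique linear combination of the $3h$ functions $w_{\rho,i},\,w_{\rho,i}^2,\,w_{\rho,i}^3$. The same is then true of $P$. Let $\Lambda$ be the linear map that sums the coefficients of the cubes. On a product of three $w$'s, it equals 1 if all three coincide and 0 otherwise.

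Consider the function that now replaces $X^e$ in (1). If $\lfloor z/a\rfloor\ne\lfloor z'/a\rfloor$, then $\Lambda$ maps it to 0. Otherwise $\Lambda$ maps it to the left side of (2). Two congruent integers in the same block of length $a$ are equal. So $\Lambda$ selects exactly the terms with $(u',v',z')=(u,v,z)$, and $\Lambda(P)=T$ as in Lemma 1.

Verifier computes $P(r)$ in $O(s)$ words. Prover sends the $3h=O(nt^{\log_27-1})$ coefficients of a function $Q$ that she claims is $P$. Verifier outputs $\Lambda(Q)$ if $Q(r)=P(r)$, and otherwise rejects. If $Q\ne P$, clearing denominators in $Q-P$ gives a nonzero polynomial of degree less than $3h\le24n^3$, so he accepts with probability at most $1/n$. ∎
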